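\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{mechanism}{Mechanism}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lv}{\underline{v}}

\title{\bf Ask All at Once:\\ The Non-Adaptive Distortion of Matching Problems and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amanatidis, Birmpas, Filos-Ratsikas and Voudouris showed that two value queries per agent, chosen from the rankings alone, give distortion $O(\sqrt n)$ in One-Sided Matching. Later mechanisms reach $O(n^{1/\lambda})$ with $\lambda$ queries, but they choose queries based on earlier answers. We break the $\sqrt n$ bound without any adaptivity: $2k$ simultaneous queries give distortion $O(k\,n^{k/(3k-1)})$ in polynomial time. The optimal non-adaptive distortion is $\Theta(n^{1/2})$ with two or three queries, $\Theta(n^{2/5})$ with four or five, and $\Theta(n^{3/8})$ with six. For every constant $\lambda$, we characterize the optimal exponent by an extremal problem for Shannon entropy. The exponent eventually drops below $0.317$, but never below $1/4$, even with $n^{o(1)}$ queries. We also prove that exactly $\lambda-1$ rounds are needed to reach $O(n^{1/\lambda})$ with $\lambda$ queries. For general social choice with $m$ alternatives, the optimal distortion with $r$ rounds and any constant number $\lambda>r$ of queries is $\Theta(\min\{m^{1/r},n^{1/(r+1)}\})$. These results confirm both conjectures of Amanatidis et al.\ on the need for adaptivity.
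\end{abstract}

\section{Introduction}

A mechanism that sees only the rankings of the agents cannot in general maximize their total value. The \emph{distortion} \cite{PR06} is the worst-case factor that it loses. A few \emph{value queries} per agent can reduce this loss considerably \cite{ABFV21,ABFV22}. For One-Sided Matching with $n$ agents, Amanatidis et al.\ \cite{twice} proved that two queries give distortion $O(\sqrt n)$, deterministically and for unrestricted values, and that two queries cannot give less.

Their mechanism is \emph{non-adaptive}: once the rankings are known, every agent receives a single questionnaire. Subsequent improvements give up this property. Ebadian and Shah \cite{ES25} obtain distortion $O(\lambda n^{1/\lambda})$ with $\lambda$ queries, using each batch of answers to choose the next batch of queries. Amanatidis, Filos-Ratsikas and Voudouris \cite{AFV26} improve this to $2+(n-2)^{1/\lambda}$, with a mechanism that visits the agents one at a time. The exponent $1/\lambda$ is optimal for constant $\lambda$ \cite{ABFV22}.

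The authors of \cite{twice} suspected that adaptivity is needed to reach this exponent when $\lambda\ge3$. They suspected the same for reaching $O(\sqrt m)$ with two queries in general social choice when $m=o(n)$. To our knowledge, no lower bound has separated the two models, and no constant number of non-adaptive queries was known to beat $\sqrt n$. We therefore ask:
\begin{quote}
\emph{How low can the distortion be when all queries are asked at once, and how many rounds does it take to match fully adaptive mechanisms?}
\end{quote}

\subsection{Results and Technical Overview}

All mechanisms in this paper are deterministic. Our first result is a polynomial-time mechanism with $2k$ non-adaptive queries and distortion at most $(5k-2)\,n^{k/(3k-1)}$ (Theorem~\ref{thm:explicit}). The case $k=1$ is the theorem of \cite{twice}, and every larger $k$ improves the exponent. The new idea is to choose \emph{pairs} of queries so that few agents share the same pair. Any small set of agents can then be spread evenly over their queried items. This mechanism is optimal for up to six queries (Corollary~\ref{cor:small}). In particular, a third query does not help, whereas a fourth does.

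\begin{center}
\begin{tabular}{lcccccc}
\toprule
Queries per agent & 2 & 3 & 4 & 5 & 6 & $\lambda\to\infty$\\
\midrule
Adaptive exponent \cite{ABFV22,ES25} & $1/2$&$1/3$&$1/4$&$1/5$&$1/6$&$0$\\
Non-adaptive exponent & $1/2$ \cite{twice}&$1/2$&$2/5$&$2/5$&$3/8$& in $[0.25,\,0.317]$\\
\bottomrule
\end{tabular}
\end{center}

For every $\lambda$, we then give a mechanism based on linear programming whose exponent is optimal. This exponent is the value $\gamma_\lambda$ of an entropy problem (Theorem~\ref{thm:exponent}). We show that $\lim_\lambda\gamma_\lambda$ lies between $1/4$ and $(3-\sqrt3)/4$, but we do not determine it.

Turning to rounds, we prove that distortion $O(n^{1/\lambda})$ with $\lambda$ queries is possible in $\lambda-1$ rounds and impossible in $\lambda-2$ (Theorem~\ref{thm:rounds}). So the first two queries can be asked together, and no further round can be saved. Even $n^{o(1)}$ queries leave the distortion at $n^{\Theta(1/r)}$ if only a constant number $r$ of rounds is allowed (Theorem~\ref{thm:many}). Our upper bounds extend to all graph problems studied in \cite{twice}.

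\paragraph{Results for general social choice.}
For all constants $\lambda>r$, the optimal distortion with $r$ rounds is $\Theta(\min\{m^{1/r},n^{1/(r+1)}\})$ (Theorem~\ref{thm:voting}). With one round, this is $O(\sqrt m)$ exactly when $m=\Omega(n)$ or $m$ is bounded. Hence the hypothesis $m=\Omega(n)$ in \cite{twice} is unavoidable for non-adaptive mechanisms.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes the model. Sections~\ref{sec:explicit} and~\ref{sec:exponent} treat one round, and Section~\ref{sec:rounds} treats several. Sections~\ref{sec:graphs} and~\ref{sec:voting} cover graph problems and social choice, and Section~\ref{sec:open} lists open problems.

\subsection{Additional Related Work}

See \cite{survey} for a survey of distortion. With full adaptivity, $\Theta(\log m)$ queries are necessary \cite{CF24} and sufficient \cite{AFV26} for constant distortion in voting, and the same holds for matching \cite{AFV26}.

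We use several ideas from earlier work. Serial dictatorship with copies of the items, and the use of approximately stable committees \cite{JMW20} to place queries, come from \cite{twice}. Weighting the agents by their previous answers is due to Ebadian and Shah \cite{ES25}. The upper bounds in Theorems~\ref{thm:rounds} and~\ref{thm:voting} are small modifications of their mechanisms, and our contribution there is the lower bounds. The instance in Theorem~\ref{thm:rounds} refines the layered instances with geometric values of \cite{ABFV22,twice}. Our entropy problem is an analog of a problem of Trotter and Winkler \cite{TW98} on sequences of events.

\section{Preliminaries on Matching, Queries, and Rounds}\label{sec:prelim}

There is a set $\N$ of $n$ agents and a set of $n$ items. Agent $i$ has a value $v_{i,j}\ge0$ for each item $j$, and a strict ranking $\succ_i$ such that $j\succ_i j'$ implies $v_{i,j}\ge v_{i,j'}$. Her first item is $\tp(i)$. The welfare of a matching $X$ is $\SW(X)=\sum_i v_{i,X(i)}$. A query reveals one value $v_{i,j}$.

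\begin{definition}
A \emph{$(\lambda,r)$-mechanism} receives the rankings, submits $r$ batches of queries, and outputs a matching. Each batch may depend on the answers to earlier batches, and each agent receives at most $\lambda$ queries in total. The mechanism is \emph{non-adaptive} if $r=1$. Its \emph{distortion} is the supremum, over all instances, of the ratio between the optimal welfare and the welfare of its output. We write $\dist(n,\lambda,r)$ for the least distortion of a $(\lambda,r)$-mechanism.
\end{definition}

Let $\lv_{i,j}$ be the largest revealed value of $i$ for an item $j'\preceq_i j$, or $0$ if there is none. Then $\lv\le v$. All our matching mechanisms output a maximum-weight matching with respect to $\lv$, and we denote its $\lv$-weight by $V$. With $X$ an optimal matching, it suffices to bound $\SW(X)/V$.

An \emph{assignment} gives an item to each agent of some set. Its \emph{load} is the largest number of agents that are given the same item.

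\begin{lemma}\label{lem:load}
If $A$ is an assignment of load at most $c$ on $R\subseteq\N$, then $\sum_{i\in R}\lv_{i,A(i)}\le cV$.
\end{lemma}
\begin{proof}
For each item, keep only the assigned agent with the largest $\lv$-value for it. This leaves a partial matching with at least a $1/c$ fraction of the weight.
\end{proof}

For $R\subseteq\N$ and a real $c\ge1$, the procedure $\SD(R,c)$ makes $\lceil c\rceil$ copies of each item and lets the agents of $R$ pick their best remaining item in turn. The resulting assignment has load at most $2c$. If $i$ prefers $j$ to her pick, then at least $c$ agents picked $j$ before her. Therefore,
\begin{equation}\label{eq:sd}
\text{at most $|R|/c$ items are preferred by some agent of $R$ to her pick.}
\end{equation}

In our lower bounds, we specify only some agents and the first positions of their rankings. The rankings are completed arbitrarily, and all unspecified values are $0$.

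\section{A Non-Adaptive Mechanism That Beats $\sqrt n$}\label{sec:explicit}

\subsection{The Mechanism}

Fix $k\ge1$. Let $D=n^{k/(3k-1)}$ and $c_t=(n/D)(n/D^3)^{t-1}$ for $t\in[k]$. Since $n\le D^3$, we have $c_1\ge\dots\ge c_k=D$. Also, $n/c_1=D$ and $n/c_{t+1}=D^3/c_t$.

\begin{mechanism}[\textsc{Match-Pairs}]\leavevmode
\begin{enumerate}
\item For each $t\in[k]$, let $a_t$ be the assignment computed by $\SD(\N,c_t)$.
\item For each $t\in[k-1]$ and each item $j$, run $\SD(a_t^{-1}(j),c_t/D)$ with fresh copies of the items. Let $b_t(i)$ be the pick of agent $i$.
\item Query each agent $i$ about $\tp(i),a_1(i),b_1(i),a_2(i),\dots,b_{k-1}(i),a_k(i)$.
\item Return a maximum-weight matching with respect to $\lv$.
\end{enumerate}
\end{mechanism}

\begin{theorem}\label{thm:explicit}
\textsc{Match-Pairs} is a polynomial-time $(2k,1)$-mechanism with distortion at most $(5k-2)\,n^{k/(3k-1)}$.
\end{theorem}
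\begin{proof}
Classify each agent $i$ by the first entry of her list in Step~3 to which she strictly prefers $X(i)$. She values every earlier entry at least as much as $X(i)$. We bound the contribution of each class to $\SW(X)$ using Lemma~\ref{lem:load}.

\emph{The entry is $a_1$.} Since $X$ is a matching, \eqref{eq:sd} shows that there are at most $n/c_1=D$ such agents. Assigning them their top items bounds their contribution by $DV$.

\emph{The entry is $b_t$.} Each set $a_t^{-1}(j)$ has at most $2c_t$ agents. By \eqref{eq:sd}, at most $2D$ of them are in this class. So $a_t$ has load at most $2D$ on the class, which contributes at most $2DV$.

\emph{The entry is $a_{t+1}$, for $t\ge1$.} By \eqref{eq:sd}, the class has at most $D^3/c_t$ agents. Call an item \emph{crowded} if $a_t$ gives it to more than $D$ of them. There are at most $D^2/c_t$ crowded items. Assign $i$ to $a_t(i)$ if this item is not crowded, and to $b_t(i)$ otherwise. The first rule creates load at most $D$. At most $2c_t/D$ agents share any pair $(a_t(i),b_t(i))$, so the second rule creates load at most $(D^2/c_t)(2c_t/D)=2D$. The class contributes at most $3DV$.

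\emph{There is no such entry.} The assignment $a_k$ has load at most $2D$, so these agents contribute at most $2DV$.

The total is at most $(1+5(k-1)+2)DV=(5k-2)DV$.
\end{proof}

\subsection{Lower Bounds}

Our hard instances have $\lambda+1$ levels, so every agent misses one. For each level, the agents are divided into groups that have many distinct items at that level but few at each earlier level.

\begin{lemma}\label{lem:lower}
Let $F_0,Z_0,\dots,F_\lambda,Z_\lambda$ be maps on a finite set $\T$. Suppose that each $(F_\ell,Z_\ell)$ is injective, and that for $j<\ell$ every nonempty fiber of $(F_j,Z_\ell)$ has at least $q$ elements. If $n\ge(\lambda+2)|\T|$, then $\dist(n,\lambda,1)\ge q/(\lambda(\lambda+1))$.
\end{lemma}
\begin{proof}
Create $\lambda+2$ agents of each \emph{type} $x\in\T$. Their ranking begins with the items $(0,F_0(x)),\dots,(\lambda,F_\lambda(x))$, which we call their \emph{levels}. The rankings determine the queries. For every type, some two agents are both unqueried at a common level. Hence there is a level $\ell$ at which this happens for at least $|\T|/(\lambda+1)$ types; call these types \emph{good}. In some fiber $G$ of $Z_\ell$, at least $|G|/(\lambda+1)$ types are good.

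For each good type in $G$, choose two agents unqueried at level $\ell$, and give them value $1$ for all earlier levels. Let all other values be $0$, and let $Y$ be the output. At least one agent of each chosen pair does not receive her level-$\ell$ item in $Y$. Raise her value for it to $1$. This changes no answer and respects her ranking.

Since $F_\ell$ is injective on $G$, the optimal welfare is at least $|G|/(\lambda+1)$. On the other hand, $\SW(Y)\le\sum_{j<\ell}|F_j(G)|\le\lambda|G|/q$.
\end{proof}

Suppose that $A_0,\dots,A_\lambda\subseteq[d]$ satisfy $|A_\ell\setminus A_j|\ge h$ for all $j<\ell$. Take $\T=[s]^d$, and let $F_\ell$ and $Z_\ell$ be the projections onto $A_\ell$ and its complement. The fibers of $(F_j,Z_\ell)$ have size $s^{|A_\ell\setminus A_j|}$. For fixed $\lambda$ and $d$, Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:sets}
\dist(n,\lambda,1)=\Omega(n^{h/d}).
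\end{equation}

\begin{corollary}\label{cor:small}
The value of $\dist(n,\lambda,1)$ is $\Theta(n^{1/2})$ for $\lambda\in\{2,3\}$, is $\Theta(n^{2/5})$ for $\lambda\in\{4,5\}$, and is $\Theta(n^{3/8})$ for $\lambda=6$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:explicit} with $k=1,2,3$, and \eqref{eq:sets} with the following sequences, in which a set is written as a string of its elements.
\[
\begin{array}{lll}
\lambda=3,& (d,h)=(2,1):&\emptyset,\ 1,\ 2,\ 12;\\
\lambda=5,& (d,h)=(5,2):&\emptyset,\ 12,\ 34,\ 245,\ 135,\ 12345;\\
\lambda=6,& (d,h)=(8,3):&\emptyset,\ 357,\ 468,\ 1234,\ 24567,\ 13568,\ 12345678.
\end{array}
\]
The other cases follow because $\dist(n,\lambda,1)$ is non-increasing in $\lambda$.
\end{proof}

\section{The Optimal Exponent for Any Number of Non-Adaptive Queries}\label{sec:exponent}

We now show that, up to lower-order factors, the instances of Lemma~\ref{lem:lower} are the hardest ones. Below, $H$ denotes Shannon entropy.

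\begin{definition}
A \emph{$\lambda$-system} is a finite-valued random variable $U$ with $H(U)>0$, together with functions $F_0,Z_0,\dots,F_\lambda,Z_\lambda$ of $U$ such that each pair $(F_\ell,Z_\ell)$ determines $U$. Its \emph{value} is
\[
\min_{j<\ell}\frac{H(U\mid F_j,Z_\ell)}{H(U)}.
\]
Let $\gamma_\lambda$ be the supremum of the values of all $\lambda$-systems.
\end{definition}

Clearly $\gamma_\lambda$ is non-increasing and at most $1$. Moreover, $\gamma_\lambda\ge1/4$. To see this, let $U$ consist of independent fair bits indexed by the subsets of $\{0,\dots,\lambda\}$. Let $F_\ell$ list the bits whose index contains $\ell$, and let $Z_\ell$ list the others.

\begin{theorem}\label{thm:exponent}
For all $\lambda\ge1$, we have $\dist(n,\lambda,1)=O(\lambda^2\log(2\lambda)\,n^{\gamma_\lambda})$. For every fixed $\lambda$, we have $\dist(n,\lambda,1)\ge n^{\gamma_\lambda-o(1)}$.
\end{theorem}

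\begin{proof}[Proof of the lower bound]
Fix $\gamma<\gamma_\lambda$. By continuity, some $\lambda$-system with rational probabilities has value at least $\gamma$. Let $T$ be the largest multiple of their common denominator with $(\lambda+2)2^{TH(U)}\le n$. Let $\T$ be the set of sequences of length $T$ whose empirical distribution is that of $U$, so that $|\T|\le2^{TH(U)}$. Apply $F_\ell$ and $Z_\ell$ coordinatewise.

Each $(F_\ell,Z_\ell)$ is injective on $\T$. The size of a nonempty fiber of $(F_j,Z_\ell)$ is a product of multinomial coefficients. By Stirling's formula, it equals $2^{TH(U\mid F_j,Z_\ell)-O(\log T)}$, which is at least $n^{\gamma-o(1)}$ for $j<\ell$. Now apply Lemma~\ref{lem:lower}.
\end{proof}

\subsection{The General Mechanism}

A \emph{test} is a pair $z=(S_z,M_z)$, where $S_z$ is a possibly empty set of items and $M_z$ is a partial matching that uses no item of $S_z$. For an agent $i$ matched in $M_z$, let $I_i(z)$ be the interval of her ranking from her best item outside $S_z$ down to $M_z(i)$, including both ends. We look for queries that hit most intervals of every test, and we first find them fractionally.

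\begin{lemma}\label{lem:lp}
Let $c=\ln(4\lambda+4)$ and $D=24c(\lambda+1)n^{\gamma_\lambda}$. For every profile of rankings, there are nonnegative measures $y_i$ on the items, each of total mass $\lambda$, such that every test $z$ satisfies
\begin{equation}\label{eq:lp}
\sum_{i\text{ matched in }M_z}\bigl(1-y_i(I_i(z))\bigr)\le D\,|S_z|.
\end{equation}
\end{lemma}
\begin{proof}
Write $\gamma=\gamma_\lambda$, and suppose that no such measures exist. By the minimax theorem, there are weights $w_z\ge0$ on the tests such that the $w$-weighted sum of the inequalities \eqref{eq:lp} fails for every $y$. Give the interval $I_i(z)$ weight $w_z$. Let $W_i$ be the total weight of the intervals of agent $i$, and let $\mu_i$ be the largest total weight of her intervals that contain a common item. Put $\sigma=\sum_z w_z|S_z|$. Concentrating each $y_i$ on an item attaining $\mu_i$ gives
\begin{equation}\label{eq:dual}
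\sum_i(W_i-\lambda\mu_i)>D\sigma.
\end{equation}
Let $\tau_i=\max\{0,W_i-\lambda\mu_i\}/(\lambda+1)$, and number the agents so that $\tau_1\ge\dots\ge\tau_n$.

If $\tau_i>0$, the ranking of $i$ contains consecutive disjoint \emph{segments} $0,\dots,\lambda$, each of which fully contains intervals of total weight at least $\tau_i$. To find them, scan from the top and end each segment at the first item where this weight is reached. An interval starting in the segment either ends before that item or contains it, so such intervals weigh at most $\tau_i+\mu_i$ in total. After at most $\lambda$ segments, the intervals that start later still weigh at least $W_i-\lambda(\tau_i+\mu_i)=\tau_i$, and the scan can continue.

We claim that
\begin{equation}\label{eq:tail}
\tau_N\le6c\sigma N^{\gamma-1}\qquad\text{for every }N\in[n].
\end{equation}
Assume $\tau_N>0$, and sample each test independently with probability $1-e^{-cw_z/\tau_N}$. Call an agent $i\le N$ \emph{covered} if each of her segments contains an interval of a sampled test. She fails to be covered with probability at most $(\lambda+1)e^{-c}=1/4$. The expected sum of $|S_z|$ over the sampled tests is at most $c\sigma/\tau_N$. By two applications of Markov's inequality, there is an outcome in which $N'\ge N/2$ agents are covered and this sum is at most $K=3c\sigma/\tau_N$.

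Let $U$ be a uniformly random covered agent. Let $Z_\ell$ be a fixed choice of a sampled test whose interval lies in segment $\ell$ of $U$, and let $F_\ell=M_{Z_\ell}(U)$. Since $M_{Z_\ell}$ is a matching, $(F_\ell,Z_\ell)$ determines $U$. For $j<\ell$, agent $U$ ranks $F_j$ above all of $I_U(Z_\ell)$, so $F_j\in S_{Z_\ell}$. Hence $(F_j,Z_\ell)$ takes at most $K$ values. In particular $K\ge1$, and
\[
H(U\mid F_j,Z_\ell)\ge\log(N'/K).
\]
If $N'\ge2$, we have a $\lambda$-system, so $N'/K\le(N')^{\gamma}$. This also holds if $N'=1$. Thus $K\ge N^{1-\gamma}/2$, which is \eqref{eq:tail}.

Summing \eqref{eq:tail} and using $\gamma\ge1/4$, we get $\sum_i\tau_i\le6c\sigma n^\gamma/\gamma\le24c\sigma n^\gamma$. This contradicts \eqref{eq:dual}.
\end{proof}

\begin{mechanism}[\textsc{Match-Intervals}]
Compute measures $y_i$ as in Lemma~\ref{lem:lp}. Call an interval $I$ of the ranking of $i$ \emph{heavy} if $y_i(I)>\lambda/(\lambda+1)$. Query $i$ on a smallest set of items that meets all her heavy intervals. Return a maximum-weight matching with respect to $\lv$.
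\end{mechanism}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exponent}]
No agent has $\lambda+1$ pairwise disjoint heavy intervals. For intervals on a line, the smallest hitting set is as large as the largest disjoint subfamily. So each agent receives at most $\lambda$ queries, chosen from the rankings alone.

If no interval of a test $z$ contains a query, then each term in \eqref{eq:lp} is at least $1/(\lambda+1)$. Therefore
\begin{equation}\label{eq:missed}
|M_z|\le(\lambda+1)D\,|S_z|.
\end{equation}
Taking $S_z=\emptyset$ and $M_z=\{(i,\tp(i))\}$ shows that every agent is queried about her top item.

Let $p_i$ be the worst queried item of $i$ with $p_i\succeq_i X(i)$, and let $P_i=\{j:j\succeq_i p_i\}$. Consider any $R\subseteq\N$, and put $S=\bigcup_{i\in R}P_i$. At most $|S|$ agents of $R$ have $X(i)\in S$. Restrict $X$ to the other agents of $R$; together with $S$, this is a test. Each of its intervals starts strictly below $p_i$ and ends at $X(i)$, so it contains no query. By \eqref{eq:missed}, $|R|\le C|S|$ for $C=1+\lceil(\lambda+1)D\rceil$.

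Hall's theorem now gives an assignment $A$ of load at most $C$ with $A(i)\in P_i$ for all $i$. Since $\lv_{i,A(i)}\ge v_{i,p_i}\ge v_{i,X(i)}$, Lemma~\ref{lem:load} yields $\SW(X)\le CV$.
\end{proof}

The linear program has exponentially many constraints, and we do not claim that this mechanism runs in polynomial time.

\subsection{The Limit of the Exponents}

The exponents in Theorem~\ref{thm:explicit} tend to $1/3$. For large $\lambda$, \textsc{Match-Intervals} does strictly better.

\begin{theorem}\label{thm:limit}
$\frac14\le\lim_{\lambda\to\infty}\gamma_\lambda\le\frac{3-\sqrt3}{4}<0.317$.
\end{theorem}
\begin{proof}
We proved the first inequality above. For the second, let $\gamma<\lim_\lambda\gamma_\lambda$, and take a $\lambda$-system of value at least $\gamma$ for each $\lambda$. For indices $\ell_1<\dots<\ell_{s+t}$, consider the ratio
\[
H(U\mid F_{\ell_1},\dots,F_{\ell_s},Z_{\ell_{s+1}},\dots,Z_{\ell_{s+t}})/H(U).
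\]
Fix an integer $T$. By Ramsey's theorem, for large $\lambda$ there are $T$ indices on which this ratio depends only on $(s,t)$, up to an error of $1/T$. Letting $T\to\infty$ along a subsequence gives a limit $g:\mathbb Z_{\ge0}^2\to[0,1]$ with $g(0,0)=1$ and $g(1,1)\ge\gamma$.

For any functions $E,A,B$ of $U$, submodularity of entropy gives
\[
H(U\mid E,A)+H(U\mid E,B)\le H(U\mid E)+H(U\mid E,A,B).
\]
Taking $A,B$ to be two $F$'s or two $Z$'s shows that $g$ is convex in each variable. Taking $(A,B)=(F_\ell,Z_\ell)$, with $\ell$ between the indices of the $F$'s and the $Z$'s in $E$, shows that
\begin{equation}\label{eq:split}
g(s,t)\ge g(s+1,t)+g(s,t+1).
\end{equation}
Averaging $g(s,t)$ with $g(t,s)$ preserves these properties, so we may assume that $g$ is symmetric.

Put $a_t=g(t,t)$ and $b_t=g(t+1,t)$. By \eqref{eq:split} and convexity in the second variable,
\[
b_t\ge a_{t+1}+g(t+2,t)\ge a_{t+1}+2b_{t+1}-a_{t+2}.
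\]
By convexity in the first variable, $b_t+b_{t+1}\ge2a_{t+1}$. Let $\rho=(3-\sqrt3)/2$, which satisfies $\rho(5-2\rho)=3-\rho$. Adding $2-\rho$ times the second inequality to the first gives
\[
a_{t+2}-\rho b_{t+1}\ge(5-2\rho)(a_{t+1}-\rho b_t).
\]
Since $5-2\rho>1$ and $g$ is bounded, we must have $a_1\le\rho b_0$. Finally, \eqref{eq:split} gives $b_0\le1/2$, so $\gamma\le a_1\le\rho/2$.
\end{proof}

\section{Mechanisms with Several Rounds}\label{sec:rounds}

\subsection{The Number of Rounds Needed for Optimal Distortion}

\begin{theorem}\label{thm:rounds}
For every $\lambda\ge2$, we have $\dist(n,\lambda,\lambda-1)\le(2\lambda-1)n^{1/\lambda}$, attained in polynomial time. For every fixed $\lambda\ge3$, we have $\dist(n,\lambda,\lambda-2)=\Omega(n^{1/(\lambda-1/2)})$.
\end{theorem}

\begin{proof}[Proof of the upper bound]
We combine the first step of \cite{twice} with the weighted steps of \cite{ES25}. Let $D=n^{1/\lambda}$ and $c_t=n/D^t$. In round $1$, query $\tp(i)$ and $a_1(i)$, where $a_1=\SD(\N,c_1)$. In round $t=2,\dots,\lambda-1$, order the agents by non-increasing weight $w_i=v_{i,a_{t-1}(i)}$, compute $a_t=\SD(\N,c_t)$ in this order, and query $a_t(i)$.

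Classify agent $i$ by the first $t$ with $X(i)\succ_i a_t(i)$. Class $1$ has at most $D$ agents and contributes at most $DV$. An agent $i$ in class $t\ge2$ has $v_{i,X(i)}\le w_i$, and $X(i)$ was picked by at least $c_t$ agents of weight at least $w_i$. These sets of agents are disjoint for different $i$. By Lemma~\ref{lem:load}, the class contributes at most $\sum_{i\in\N}w_i/c_t\le2c_{t-1}V/c_t=2DV$. The unclassified agents contribute at most $2c_{\lambda-1}V=2DV$. The total is at most $(2\lambda-1)DV$.
\end{proof}

For the lower bound, we build an instance with $2\lambda$ levels that forces the mechanism to query exactly the even ones. If it queries the nonzero even levels in any way other than one per round from top to bottom, an adversary makes one more query necessary.

\begin{proof}[Proof of the lower bound]
\emph{The instance.} Let $d=2\lambda-1$ and $C=(2\lambda+1)2^{2\lambda(\lambda-2)}$. Let $q$ be the largest integer with $Cq^d\le n$, so that $q^2=\Omega(n^{1/(\lambda-1/2)})$. For $0\le s\le d$, put $A_s=[s]$, except that
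\[
A_{2t+1}=[2t+2]\setminus\{2t\}\qquad\text{for }1\le t\le\lambda-2.
\]
Thus $|A_s|=s$ for all $s$. Create $C$ agents of each type $x\in[q]^d$. Their levels $s=0,\dots,d$ are the items $(s,x|_{A_s})$, ranked in this order. Initially, every agent has value $u(s)=q^{-s}$ for her level $s$.

\emph{The adversary.} The adversary maintains a set of \emph{active} agents, initially all those just created, and a set of types $G$, initially $[q]^d$. In each round, it groups the active agents by the set of levels they are asked about, and only a largest group stays active. Let $P$ be the set of levels asked of the active agents in earlier rounds, and let $P'\supseteq P$ also include the current round.

The adversary \emph{switches} at most once. It does so in the first round in which $P'$ contains only even levels and, for some $1\le t\le\lambda-2$, we have $2t\in P'\setminus P$ and $2t+2\in P'$. It then restricts $G$ to the most common value of the coordinate $x_{2t}$ among the active agents, and deactivates the agents whose types leave $G$. Before answering, it changes the values of the active agents to
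\[
u'(s)=\begin{cases}q^{1-s}&\text{if }s\ge2t,\ s\ne2t+1\text{ and }s\notin P,\\ q^{-s}&\text{otherwise.}\end{cases}
\]
These values are non-increasing and agree with the earlier answers. Inactive agents keep the values they had when they were deactivated.

Note that $2t\in A_s$ whenever $u'(s)\ne u(s)$. So each of the $q^s$ items of level $s$ is worth at most $q^{-s}$, except for at most $q^{s-1}$ items that may be worth $q^{1-s}$. The output $Y$ therefore has welfare at most $4\lambda$.

At the end, let $Q$ be the set of levels asked of the active agents, and let $\bar u\in\{u,u'\}$ give their values. Let $m_s$ be the number of level-$s$ items of the types in $G$. Each round reduces the fraction of active agents, among those with types in $G$, by a factor of at most $2^{2\lambda}$. So at least $(2\lambda+1)|G|$ agents are active. The types in $G$ have at most $2\lambda|G|$ level items in total. Hence at least $|G|$ active agents receive none of their levels in $Y$; call them \emph{unserved}.

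If $0\notin Q$, we can raise the top value of an unserved agent without bound. So assume $0\in Q$. Call $(p,s)$ a \emph{gap} if $p\in Q$, $p<s\le d$, none of $p+1,\dots,s$ is in $Q$, and $m_s\bar u(p)\ge q^2$. Given a gap, raise the values of the unserved agents for levels $p+1,\dots,s$ to $\bar u(p)$. This changes neither the answers nor $\SW(Y)$. Each level-$s$ item is shared by at most $C|G|/m_s$ agents with types in $G$, so the unserved agents have at least $m_s/C$ distinct level-$s$ items. The optimal welfare is then at least $q^2/C$, which proves the bound. It remains to show that a gap exists. Suppose that there is none.

\emph{Case 1: no switch.} Here $m_s=q^s$. Each $p\in Q$ with $p\le d-2$ is followed by an element of $Q$ that is at most $p+2$. As $|Q|\le\lambda$, this forces $Q=\{0,2,\dots,2\lambda-2\}$. Since no switch occurred, the levels $2,4,\dots,2\lambda-2$ were first asked in strictly increasing rounds. This needs $\lambda-1$ rounds, a contradiction.

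\emph{Case 2: a switch at $t$.} Here $m_s=q^s$ for $s\le2t-2$ and for $s=2t+1$, while $m_s=q^{s-1}$ for $s\ge2t+2$. As in Case~1, each $p\in Q$ with $p\le2t-4$ is followed by an element at most $p+2$. So $Q$ has at least $t$ elements in $[0,2t-2]$. It also contains $2t$ and $2t+2$. It contains $2t+1$ as well, because $m_{2t+1}u'(2t)=q^2$.

Now let $p\in Q$ satisfy $2t+2\le p\le b$, where $b\le d-2$ is odd. If $p$ is odd, then $p\notin P$, so $m_{p+2}u'(p)=q^2$. If $p$ is even, then $p+3\le b+2$ and $m_{p+3}u'(p)\ge q^2$. In both cases, $Q$ has an element in $(p,b+2]$. Start from $p=2t+2$ and apply this successively with $b=2t+3,2t+5,\dots,d-2$. We find $\lambda-t-2$ further elements of $Q$. Altogether $|Q|\ge t+3+(\lambda-t-2)=\lambda+1$, a contradiction.
\end{proof}

\subsection{Many Queries in Few Rounds}

\begin{theorem}\label{thm:many}
For fixed $r$ and $\lambda=n^{o(1)}$, we have $\dist(n,\lambda,r)\ge n^{r^r/(r+1)^{r+1}-o(1)}$.
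\end{theorem}

The exponent is $1/4$ for $r=1$, and it always exceeds $1/(e(r+1))$. By Theorem~\ref{thm:rounds}, $r+1$ queries already achieve the exponent $1/(r+1)$.

We state the adversary in a form that also applies to social choice, so an \emph{option} is an item or an alternative. Let $L=4r\lambda$. Take a finite set $\T$ of types, with two agents of each type. Each of these agents ranks $L^r$ distinct options first, one for each word $\beta\in[L]^r$, in lexicographic order. For each word $\pi$ of length at most $r$, let $\mathcal P_\pi$ be a partition of $\T$ that refines the partitions of the prefixes of $\pi$, with $\mathcal P_\emptyset=\{\T\}$. Write $\alpha|t$ for the prefix of $\alpha$ of length $t$.

\begin{lemma}\label{lem:tree}
For every $(\lambda,r)$-mechanism, there are a word $\alpha\in[L]^r$, cells $G_t\in\mathcal P_{\alpha|t}$ for $t\in[r]$, a set $R\subseteq G_r$ with $|R|\ge|G_r|/2$, and a $0/1$ valuation profile consistent with the rankings, such that:
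\begin{itemize}
\item[(a)] every value $1$ is the value of an agent for one of her options $\beta\ne\alpha$, and her type lies in $G_t$, where $t$ is the first position at which $\beta$ and $\alpha$ differ;
\item[(b)] the agents with types in $R$ have value $1$ for all options before $\alpha$, and are not queried about option $\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
The \emph{block} of a word $\pi$ consists of the options whose words extend $\pi$. Start with $G_0=R_0=\T$. After round $t$, we maintain a word $\alpha|t$ and a set $R_t\subseteq G_t$ with $|R_t|\ge(1-\frac1{2r})^t|G_t|$. The agents with types in $R_t$ have value $1$ before the block of $\alpha|t$ and value $0$ after it, and have not been queried inside it. All values outside their blocks, and all values of other agents, are already fixed.

In round $t$, the two agents of a type in $R_{t-1}$ are queried in at most $2\lambda$ of the $L$ sub-blocks of the current block. So some sub-block is unqueried for at least a $1-\frac1{2r}$ fraction of $R_{t-1}$; it defines $\alpha|t$. Choose a cell $G_t\subseteq G_{t-1}$ of $\mathcal P_{\alpha|t}$ in which these unqueried types have at least their average density, and let $R_t$ consist of those in $G_t$. Give their agents value $1$ on the earlier sub-blocks and $0$ on the later ones. Give the agents of the other types in $R_{t-1}$ value $0$ on the whole block. This determines all answers of round $t$.

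Finally, let $R=R_r$ and set the remaining values to $0$. Note that $(1-\frac1{2r})^r\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $d=\lfloor\log_2(n/L^r)\rfloor=(1-o(1))\log_2n$, and let $\T=\{0,1\}^d$ and $p=r/(r+1)$. Set $B_\emptyset=[d]$. For each one-letter extension $\pi'$ of a word $\pi$, form $B_{\pi'}$ by keeping each element of $B_\pi$ independently with probability $p$.

For $\alpha\in[L]^r$, the size $|B_\alpha|$ is binomial with mean $p^rd$. If $\beta$ first differs from $\alpha$ at position $t$, then $|B_\beta\cap B_{\alpha|t}|$ is binomial with mean $p^{r+1}d$. There are $2^{o(d)}$ such quantities. By Hoeffding's inequality, we can fix the sets so that all of them are within $o(d)$ of their means.

Let option $\beta$ of type $x$ be the item $(\beta,x|_{B_\beta})$. This uses at most $L^r2^d\le n$ items. Let $\mathcal P_\pi$ consist of the subcubes whose free coordinates are $B_\pi$, and apply Lemma~\ref{lem:tree}. By (a), at most $L^r2^{p^{r+1}d+o(d)}$ items have positive value for anyone, and this bounds the welfare of the output.

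For each type in $R$, one of its two agents does not receive option $\alpha$. By (b), we may raise her value for it to $1$, which changes neither the output nor its welfare. These items are distinct for distinct types, so the optimum is at least $|R|\ge2^{p^rd-o(d)}$. The bound follows because $p^r-p^{r+1}=r^r/(r+1)^{r+1}$.
\end{proof}

\section{Further Combinatorial Optimization Problems}\label{sec:graphs}

In the Ordinal-$\Delta$-Max-on-Graphs problem of \cite{twice}, the $n$ agents are the nodes of a graph $G$. They rank their neighbors, and an edge $\{i,j\}$ has weight $v_{i,j}+v_{j,i}$. The goal is to find a heaviest member of a given family $\mathcal F$ of subgraphs. Every member of $\mathcal F$ has maximum degree at most $\Delta$, and every matching with at most $\lfloor n/(3\Delta)\rfloor$ edges is contained in some member. Examples include Two-Sided Matching, General Graph Matching, and clique packing.

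\begin{corollary}
For $n\ge3\Delta$, the distortion upper bounds of Theorems~\ref{thm:explicit}, \ref{thm:exponent} and~\ref{thm:rounds} hold for Ordinal-$\Delta$-Max-on-Graphs, with the same numbers of queries and rounds, up to a factor of $9\Delta^2$.
\end{corollary}
\begin{proof}
We follow the counting in \cite{twice}. Form a One-Sided Matching instance in which every node is both an agent and an item, with non-neighbors ranked last at value $0$. Run the mechanism, and let $Y$ be its output. Our proofs show that every matching of this instance has welfare at most $DV$, where $D$ is the stated bound.

For $J\in\mathcal F$, the ordered pairs $(i,j)$ with $\{i,j\}\in J$ form a bipartite graph of maximum degree at most $\Delta$. This graph splits into $\Delta$ matchings, so $J$ has weight at most $\Delta DV$.

Now weight each edge by $\lv_{i,j}+\lv_{j,i}$. The edges of $G$ of the form $\{i,Y(i)\}$ weigh at least $V$ and form a graph of maximum degree at most $2$. So they contain a matching of weight at least $V/3$. This matching has at most $n/2$ edges, and $\lfloor n/(3\Delta)\rfloor\ge n/(6\Delta)$. Keeping up to $\lfloor n/(3\Delta)\rfloor$ of its heaviest edges retains weight at least $V/(9\Delta)$. Return any member of $\mathcal F$ that contains these edges.
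\end{proof}

Our lower bounds carry over to Two-Sided Matching and General Graph Matching, since both contain One-Sided Matching as a special case.

\section{Tight Bounds for General Social Choice}\label{sec:voting}

Here $n$ agents rank $m$ alternatives, and the mechanism selects one alternative $x$, whose welfare is $\sum_iv_{i,x}$. Rounds and distortion are defined as before.

\begin{theorem}\label{thm:voting}
For all constants $\lambda>r\ge1$, the least distortion of a $(\lambda,r)$-mechanism for general social choice is $\Theta(\min\{m^{1/r},n^{1/(r+1)}\})$.
\end{theorem}

The upper bound uses the following theorem of Jiang, Munagala and Wang \cite{JMW20}. \emph{There is an absolute constant $\kappa$ such that, for every profile and every integer $K\ge1$, some nonempty set $B$ of at most $K$ alternatives has this property: each alternative is strictly preferred to all of $B$ by at most a $\kappa/K$ fraction of the agents.} By replicating agents and taking limits, the same holds when the agents have nonnegative weights. We call such a set \emph{$K$-stable}.

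\begin{proof}
\emph{Lower bound.} Let $L=4r\lambda$, and let $q$ be the largest prime with $2q^{r+1}\le n$ and $2(Lq)^r\le m$. If there is no such prime or $q<L$, the claimed bound is a constant and there is nothing to prove. Otherwise, $q=\Omega(\min\{m^{1/r},n^{1/(r+1)}\})$ by Bertrand's postulate.

Identify $[L]$ with a subset of $\mathbb F_q$, and let $\T=\mathbb F_q^{r+1}$. For a word $\pi$ of length $t\le r$, let $\mathcal P_\pi$ consist of the cosets of the subspace
\[
E_\pi=\{x:\ x_s=\pi_sx_{r+1}\text{ for all }s\le t\}.
\]
For $\beta\in[L]^r$, the subspace $E_\beta$ is the line spanned by $(\beta,1)$. Label the two agents of each type by $c\in\{0,1\}$. Option $\beta$ of agent $(x,c)$ is the alternative $(x+E_\beta,c)$. This uses $2L^rq^r\le m$ alternatives.

Apply Lemma~\ref{lem:tree}. If $\beta$ first differs from $\alpha$ at position $t$, then $E_\beta\cap E_{\alpha|t}=\{0\}$. So a coset of $E_\beta$ meets $G_t$ in at most one point, and by (a) every alternative has welfare at most $1$. The winner differs from one of the two alternatives $(G_r,0)$ and $(G_r,1)$, say from $(G_r,c)$. By (b), we may raise the value of each agent $(x,c)$ with $x\in R$ for this alternative to $1$. Its welfare becomes at least $q/2$.

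\emph{Upper bound.} We give two mechanisms and use the one with the better guarantee. Both construct sets $B_0,B_1,\dots$, where $B_0$ contains all alternatives, and query each agent about her favorite alternative in each set. Let $w_i^t$ be the answer of $i$ for $B_t$. Both return an alternative of largest revealed welfare $V$. Note that $\sum_iw_i^t\le|B_t|V$ and $w_i^0\le V$.

Let $x$ be optimal, and classify each agent by the first $t\ge1$ for which she strictly prefers $x$ to all of $B_t$. If $B_t$ is $K_t$-stable for the weights $w^{t-1}$, then class $t$ contributes at most $\kappa|B_{t-1}|V/K_t$ to the welfare of $x$. The unclassified agents contribute at most $V$ times the size of the last set.

The first mechanism takes $D=m^{1/r}$ and $K_t=\lceil m/D^t\rceil$, and uses such weighted sets for $t=1,\dots,r-1$. It makes one query per agent in each of $r$ rounds, and each of the above contributions is $O(DV)$.

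The second takes $D=n^{1/(r+1)}$ and $K_t=\lceil n/D^t\rceil$ for $t=1,\dots,r$. It chooses $B_1$ to be $K_1$-stable for \emph{unit} weights, so $B_0$ and $B_1$ are queried in the same round. Class $1$ has at most $\kappa D$ agents and contributes at most $\kappa DV$. The later sets are weighted as before. This uses $r+1$ queries in $r$ rounds, and again each contribution is $O(DV)$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

Non-adaptive queries can beat the two-query bound of $\sqrt n$ for matching, and we characterized the best exponent for every constant number of them. Their power is limited, however: the distortion stays polynomial with $n^{o(1)}$ queries, and matching the adaptive optimum with $\lambda$ queries takes $\lambda-1$ rounds.

We have not evaluated $\gamma_\lambda$ for $\lambda\ge7$, nor its limit, which we conjecture to be $1/4$. Trotter and Winkler \cite{TW98} proved that every sufficiently long sequence of events contains two, $A_j$ and $A_\ell$ with $j<\ell$, such that $\Pr[A_\ell\setminus A_j]<1/4+\varepsilon$. So the construction in \eqref{eq:sets} cannot refute this conjecture. It also remains open whether the exponent $\gamma_\lambda$ can be attained in polynomial time for every $\lambda$, and what the exact exponent for matching is with many queries in $r\ge2$ rounds.

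\end{document}
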